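\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xd}{\mathrm d}

\begin{document}

\title{Homogeneous functions and a short proof of the Grabowski--Rotkiewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grabowski and Rotkiewicz that every {\it homogeneity structure} of degree $n$ on a connected manifold $M$ comes from a unique {\it graded bundle}, which embeds canonically into $T^nM$. One estimate shows that, at a fixed point of the action, every covector is a finite sum of differentials of global homogeneous functions. Any basis chosen among these differentials gives a bundle chart. The same argument trivializes double and $r$-tuple homogeneity structures. Only Taylor's formula and the Inverse Function Theorem are used.
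\end{abstract}

\section{Introduction}

By Euler's theorem on homogeneous functions, the addition in a vector bundle can be recovered from the multiplication by scalars. Grabowski and Rotkiewicz determined in \cite{GR1} which actions of $(\R_{\ge0},\cdot)$ arise in this way, and went on in \cite{GR2} to describe all smooth actions $h$ of this monoid. They are the homotheties of {\it graded bundles}: in suitable bundle charts, $h_t$ multiplies each coordinate by a non-negative integer power of $t$. Versions for supermanifolds appear in \cite{BGG,JR}, and the theorem is used in the theory of weightings \cite{LM}.

The proof in \cite{GR2} constructs a flag of submanifolds by repeated use of the Implicit Function Theorem, deduces that the manifold embeds into its own higher tangent bundle, and takes the coordinates from there. The simplest proof known to us is the recent one of Grabowski and L\'opez-Gord\'on \cite[Theorem 3.6]{GL}, written for actions of the monoid $(\R,\cdot)$ on supermanifolds. Read for ordinary manifolds, it begins with four preparatory steps. The retraction $h_0$ is put into normal form. The Taylor coefficients at $t=0$ of the linearized action are shown to be mutually annihilating projections, almost all zero. The flat remainder of this Taylor series is excluded by contradiction. Then coordinates are adapted to the resulting splitting of the cotangent bundle along the base. After this, each fiber coordinate $y$ is replaced by the appropriate Taylor coefficient of $y\circ h_t$, and the chart is enlarged by rescaling.

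Our purpose is to show that all four preparatory steps can be dropped. We take an arbitrary smooth function $f$, subtract from it the first few Taylor coefficients of $f\circ h_t$, and see from one inequality that the difference has zero differential at a given fixed point (Lemma~\ref{L}). Homogeneous coordinates are then found by picking a basis from a spanning set (Theorem~\ref{T:coord}). Nothing has to be known beforehand about the base $h_0(M)$ or about the structure of the linearized action; both are read off from the coordinates. The whole construction is in Section~3. Section~4 converts it into the full statement of \cite[Theorems 4.1 and 4.2]{GR2}, including the jet criterion and the embedding into $T^nM$. As the lemma applies to every function, it can also be iterated, which settles the case of several commuting actions in Section~5.

Several ingredients are borrowed. Taylor coefficients of $f\circ h_t$ serve as coordinates in \cite{GL} and, in the language of jets, in \cite{GR2}. Both papers enlarge charts by rescaling, and both use $h_2$ to rule out fast decay at $t=0$ (see \cite[Proposition 4.2]{GR2}). The general plan of building an equivariant map and then inverting it locally is that of Bochner's linearization theorem \cite{Bo}. What we add is Lemma~\ref{L} with its direct proof, and the observation that it suffices. We do not discuss supermanifolds.

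\section{Graded bundles}

We first recall the terminology of \cite{GR2}. Manifolds are smooth, Hausdorff, finite-dimensional and without boundary, and $0^0=1$.

A {\it smooth action of the semigroup} $(\R_{\ge0},\cdot)$ on $M$ is a map $h:[0,\infty)\times M\to M$, smooth up to $t=0$, such that the maps $h_t=h(t,\cdot)$ satisfy $h_t\circ h_s=h_{ts}$. Since $h_t\circ h_0=h_0$, the set $M_0=h_0(M)$ is the set of fixed points of the action. We speak of a {\it monoid action} if also $h_1=\id$; then $h_t$ is a diffeomorphism for $t>0$. A smooth function $f$ on an invariant open set is {\it homogeneous of degree} $k$ if $f\circ h_t=t^kf$ for all $t\ge0$.

The model action, for non-negative integer {\it weights} $w_1,\dots,w_N$, is
\begin{equation}\label{e:model}
\delta_t(u^1,\dots,u^N)=(t^{w_1}u^1,\dots,t^{w_N}u^N).
\end{equation}

\begin{definition}
Fix weights $w_1,\dots,w_N\in\{1,\dots,n\}$. A {\it graded bundle of degree} $n$ is a fiber bundle $\pi:M\to M_0$ with an atlas of trivializations $\pi^{-1}(U)\simeq U\times\R^N$ whose transition maps commute with $\id\times\delta_t$ for all $t\ge0$. Two atlases define the same structure if their union has this property. The maps $\id\times\delta_t$ glue to a monoid action on $M$, the action by {\it homotheties}. {\it Morphisms} are smooth maps intertwining the homotheties. A {\it graded subbundle} is a submanifold given locally by setting some homogeneous bundle coordinates equal to zero.
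\end{definition}

The transition maps are automatically polynomial in the fibers, with smooth coefficients. Indeed, if $f(x,\delta_tu)=t^kf(x,u)$ on $U\times\R^N$, then Taylor's formula in $u$ and comparison of the coefficients of $t^k$ give
\begin{equation}\label{e:poly}
f(x,u)=\sum_{w_1\alpha_1+\dots+w_N\alpha_N=k}\frac1{\alpha!}\,\partial_u^\alpha f(x,0)\,u^\alpha .
\end{equation}

\begin{example}\label{E:jets}
Let $T^nM$ be the manifold of $n$-jets $[\gamma]_n$ at $0$ of curves in $M$. Coordinates $(y^i)$ on an open set $\Omega\subset M$ induce the coordinates
$$
y^{i,(k)}([\gamma]_n)=\frac1{k!}\left.\frac{d^k}{dt^k}\right|_{t=0}y^i(\gamma(t)),\qquad 0\le k\le n,
$$
on $T^n\Omega$. They make $T^nM\to M$ a graded bundle of degree $n$. Its homotheties rescale the parameter of a curve, and $y^{i,(k)}$ has degree $k$. A jet is said to {\it vanish} if it is the jet of a constant curve.
\end{example}

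\section{Homogeneous coordinates}

In this section $h$ is any smooth monoid action of $(\R_{\ge0},\cdot)$ on $M$. For $f\in C^\infty(M)$ and $k=0,1,2,\dots$, put
$$
f_k=\frac1{k!}\left.\frac{\partial^k}{\partial t^k}\right|_{t=0}f\circ h_t\ \in C^\infty(M).
$$
Differentiating $f\circ h_t\circ h_s=f\circ h_{ts}$ $k$ times in $t$ at $t=0$, we get $f_k\circ h_s=s^kf_k$. So $f_k$ is homogeneous of degree $k$.

\begin{lem}\label{L}
For each $\theta\in M_0$ there is an integer $n\ge 0$ such that
$$
\xd_\theta f=\xd_\theta f_0+\dots+\xd_\theta f_n\qquad\text{for all } f\in C^\infty(M).
$$
\end{lem}

\begin{proof}
Let $H_t=T_\theta h_t:T_\theta M\to T_\theta M$. Fix a norm on $T_\theta M$ and choose $n$ with $\|H_2\|\le2^n$ in the operator norm. Put $g=f-f_0-\dots-f_n$. Then
$$
g\circ h_t=f\circ h_t-f_0-tf_1-\dots-t^nf_n ,
$$
so the $t$-derivatives of $g\circ h_t$ of orders $0,\dots,n$ at $t=0$ vanish identically on $M$. As partial derivatives commute, the same derivatives of the smooth curve $t\mapsto\xd_\theta(g\circ h_t)=\xd_\theta g\circ H_t$ vanish too. Hence $\|\xd_\theta g\circ H_t\|\le Ct^{n+1}$ for some $C$ and all $t\in[0,1]$. Since $H_{2^{-j}}\circ(H_2)^j=H_1=\id$, we have
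$$
\|\xd_\theta g\|\le\|\xd_\theta g\circ H_{2^{-j}}\|\,\|H_2\|^j\le C\,2^{-j(n+1)}\,2^{jn}=C\,2^{-j}
$$
for all $j\ge1$. Thus $\xd_\theta g=0$.
\end{proof}

\begin{theo}\label{T:coord}
For each $\theta\in M_0$ there are an open neighbourhood $V\subset M$ of $\theta$ and homogeneous functions $y^1,\dots,y^{m+N}\in C^\infty(M)$, the first $m$ of degree $0$ and the others of positive integer degrees, such that $y=(y^i)$ restricts to a diffeomorphism
$$
h_0^{-1}(V)\longrightarrow B\times\R^N
$$
for some open set $B\subset\R^m$.
\end{theo}

\begin{proof}
By Lemma~\ref{L}, the differentials of homogeneous functions of non-negative integer degrees span $T^*_\theta M$. Choose such functions $y^i$, of degrees $w_i$, whose differentials form a basis, and list those of degree $0$ first. The map $y:M\to\R^{m+N}$ satisfies $y\circ h_t=\delta_t\circ y$, where $\delta_t$ is the model action with weights $w_i$.

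By the Inverse Function Theorem, $y$ maps an open neighbourhood $V$ of $\theta$ diffeomorphically onto an open set $V'$. Replacing $V$ by $V\cap h_0^{-1}(V)$, we may assume that $h_0(V)\subset V$, and so $\delta_0(V')\subset V'$. Then
$$
h_0^{-1}(V)=\bigcup_{t>0}h_t^{-1}(V),\qquad \delta_0^{-1}(V')=\bigcup_{t>0}\delta_t^{-1}(V').
$$
Indeed, $h_t(p)\in V$ implies $h_0(p)=h_0(h_t(p))\in V$, while $h_0(p)\in V$ implies $h_t(p)\in V$ for {\it all} small $t$; likewise for $\delta$.

For each $t>0$, the map $y=\delta_t^{-1}\circ y\circ h_t$ takes $h_t^{-1}(V)$ diffeomorphically onto $\delta_t^{-1}(V')$. Any two points of $h_0^{-1}(V)$ lie in a common set $h_t^{-1}(V)$. Therefore $y$ is a diffeomorphism of $h_0^{-1}(V)$ onto $\delta_0^{-1}(V')=B\times\R^N$, where $B=\{x\in\R^m:(x,0)\in V'\}$.
\end{proof}

\section{Homogeneity structures}

The definition in \cite{GR2} does not ask that $h_1=\id$. It imposes a condition on jets instead, which also records the degree.

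\begin{definition}
For a smooth action $h$ of the semigroup $(\R_{\ge0},\cdot)$ on $M$, let
$$
\phi_n:M\to T^nM,\qquad\phi_n(p)=[t\mapsto h_t(p)]_n .
$$
The action is a {\it homogeneity structure of degree} $n$ if $\phi_n(p)$ vanishes exactly when $p\in M_0$.
\end{definition}

To apply Section~3 we must check that such an action is a monoid action (compare \cite[Proposition 4.1]{GR2}). A reader who assumes $h_1=\id$, as is done in \cite{GL,JR}, can skip this step. The chart used in it is due to H.~Cartan \cite{Ca}.

\begin{prop}\label{P}
A homogeneity structure of degree $n$ on a connected manifold satisfies $h_1=\id$.
\end{prop}

\begin{proof}
The map $e=h_1$ is idempotent. In a chart centred at a fixed point $q$ of $e$, put $P=T_qe$ and $c=P\circ e+(\id-P)\circ(\id-e)$. Since $P^2=P$, we have $T_qc=\id$ and $c\circ e=P\circ e=P\circ c$. Thus $c$ is a chart near $q$ in which $e$ is the linear projection $P$.

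Let $Z$ be the interior of the set of fixed points of $e$. If $q\in\overline Z$, then $P$ is the identity on a non-empty open set, so $P=\id$ and $q\in Z$. Hence $Z$ is closed. Now take $q\in M_0$. If $e(p)=q$, then $h_t(p)=h_t(e(p))=q$ for all $t$, so $\phi_n(p)$ vanishes, $p\in M_0$, and $p=e(p)=q$. Hence the projection $P$ has zero kernel, and $q\in Z$. By connectedness, $Z=M$.
\end{proof}

\begin{theo}[Grabowski--Rotkiewicz]\label{T:main}
Let $h$ be a smooth action of the semigroup $(\R_{\ge0},\cdot)$ on a connected manifold $M$.
\begin{description}
\item{(a)} If $h$ is a homogeneity structure of degree $n$, then $M_0$ is a submanifold and $h_0:M\to M_0$ has a unique graded bundle structure with homotheties $h_t$. This bundle is of degree $n$, and $\phi_n$ maps it isomorphically onto a graded subbundle of $T^nM$.
\item{(b)} The action $h$ is a homogeneity structure of some degree if and only if $h_1=\id$.
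\end{description}
\end{theo}

\begin{proof}
Proposition~\ref{P} gives the `only if' part of (b) and allows us to assume $h_1=\id$ from now on. By Theorem~\ref{T:coord}, $M$ is covered by invariant open sets $\Omega=h_0^{-1}(V)$ with charts $y=(x,u):\Omega\to B\times\R^N$ in which $y^i\circ h_t=t^{w_i}y^i$.

In such a chart $h_0(x,u)=(x,0)$, so $U=M_0\cap\Omega$ is given by $u=0$. Hence $M_0$ is a submanifold, and $(h_0,u)$ is an equivariant trivialization $\Omega=h_0^{-1}(U)\simeq U\times\R^N$. At every $q\in U$ the numbers $2^{w_i}$ are the eigenvalues of $T_qh_2$, with multiplicities. The weights, listed in non-decreasing order, are therefore locally constant on the connected set $M_0=h_0(M)$, hence constant. The transition map between any two equivariant trivializations is equivariant. So our trivializations form a graded bundle atlas, and every other graded bundle atlas with homotheties $h_t$ defines the same structure.

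The jet $\phi_n(p)$ is based at $h_0(p)$, so $\phi_n^{-1}(T^n\Omega)=\Omega$. In the coordinates of Example~\ref{E:jets}, the identity $y^i(h_t(p))=t^{w_i}y^i(p)$ says that, for $0\le k\le n$,
\begin{equation}\label{e:phi}
y^{i,(k)}\circ\phi_n=\begin{cases}y^i&\text{if }k=w_i,\\0&\text{if }k\ne w_i.\end{cases}
\end{equation}
Thus $\phi_n(p)$ vanishes exactly when $y^i(p)=0$ for all $i$ with $1\le w_i\le n$, whereas $p\in M_0$ exactly when $y^i(p)=0$ for all $i$ with $w_i\ge1$. It follows that $h$ is a homogeneity structure of degree $n$ if and only if all $w_i\le n$. This proves (b) and the claim about the degree in (a).

If all $w_i\le n$, then by (\ref{e:phi}) the map $\phi_n$ takes $\Omega=\phi_n^{-1}(T^n\Omega)$ diffeomorphically onto
$$
\{\,y^{i,(k)}=0\ \text{ for all } i \text{ and all } k\ne w_i\,\}\subset T^n\Omega ,
$$
matching $y^i$ with the coordinate $y^{i,(w_i)}$ of the same degree. The open sets $T^n\Omega$ cover $\phi_n(M)$, so $\phi_n$ is an isomorphism onto a graded subbundle.
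\end{proof}

\begin{remark}
Connectedness is assumed in \cite[Theorem 4.2]{GR2} and is tacit in \cite[Theorem 4.1]{GR2}. It cannot be omitted: on $\R\times\{0,1\}$, the formulas $h_t(x,0)=(tx,0)$ and $h_t(x,1)=(t,0)$ define a homogeneity structure of degree $1$ with $h_1\ne\id$. A monoid action preserves every component, and Theorem~\ref{T:main} then applies to each of them, possibly with different weights.
\end{remark}

The remaining assertions of \cite[Theorem 4.2]{GR2} concern negative scalars, and here we argue as in that paper.

\begin{cor}
A smooth monoid action of $(\R_{\ge0},\cdot)$ extends uniquely to a smooth action of $(\R,\cdot)$, and smooth equivariant maps remain equivariant. Hence connected graded bundles and connected manifolds with a smooth action of the monoid $(\R,\cdot)$ form equivalent categories.
\end{cor}

\begin{proof}
Formula (\ref{e:model}) makes sense for $t<0$, and by (\ref{e:poly}) the transition maps still commute with $\id\times\delta_t$. This gives an extension. For any smooth extension, the sets $h_0^{-1}(U)$ stay invariant, and a function $f$ of degree $k$ on such a set satisfies $f\circ h_t=(-t)^kf\circ h_{-1}$ for $t\le0$. Equating the two one-sided $k$th derivatives at $t=0$ gives $f\circ h_{-1}=(-1)^kf$, so $f\circ h_t=t^kf$ for all real $t$. Applied to homogeneous coordinates, this proves uniqueness. Applied to their pull-backs by an equivariant map, it proves that the map is also equivariant for $t<0$.
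\end{proof}

\section{Double homogeneity structures}

A {\it double}, or more generally $r$-{\it tuple}, homogeneity structure is a family of two, respectively $r$, pairwise commuting homogeneity structures. Its local triviality, established in \cite[Theorems 5.1 and 5.2]{GR2} by means of iterated jet embeddings, needs no new construction here.

\begin{theo}
Let $h^1,\dots,h^r$ be smooth monoid actions of $(\R_{\ge0},\cdot)$ on $M$ with $h^a_t\circ h^b_s=h^b_s\circ h^a_t$ for all $a,b,t,s$, and let $h_t=h^1_t\circ\dots\circ h^r_t$. Then the coordinates of Theorem~\ref{T:coord} for $h$ can be chosen homogeneous with respect to every $h^a$, and their domain is invariant under every $h^a$.
\end{theo}

\begin{proof}
We have $h^a_t\circ h_0=h_0=h_0\circ h^a_t$. So each $h^a$ fixes a given point $\theta\in h_0(M)$ and preserves the sets $h_0^{-1}(V)$. If $f$ is homogeneous for $h^a$, then so are its Taylor coefficients $f_k$ with respect to $h^b$, because the actions commute. Apply Lemma~\ref{L} for $h^1$, then for $h^2$ to each resulting summand, and so on. This writes every $\xd_\theta f$ as a finite sum of differentials of functions homogeneous for all the $h^a$, and hence for $h$. In the proof of Theorem~\ref{T:coord}, choose the $y^i$ among these functions.
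\end{proof}

\end{document}
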